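# Definable proper forcing and the size of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is a $\Pi^1_1$ on $\Sigma^1_1$ $\sigma$-ideal $I$ such that the poset $P_I=\mathrm{Borel}(\mathbb R)\setminus I$ is proper exactly when the continuum hypothesis fails, and another one for which $P_I$ is proper but not $\omega$-proper. This confirms a conjecture of Zapletal. A third such ideal gives a proper forcing whose square collapses $\aleph_1$. Finally, there is a single projective $\sigma$-ideal $I$ such that $P_I$ is provably proper and the forcing axiom for $P_I$ implies the Open Coloring Axiom and $2^{\aleph_0}=\aleph_2$.

## 0. Introduction

For a $\sigma$-ideal $I$ on the reals, let $P_I$ be the poset of $I$-positive Borel sets ordered by inclusion. Zapletal [Z1] proved that $P_I$ is $<\omega_1$-proper whenever $I$ is $\sigma$-generated by closed sets, and many other classes of ideals with proper quotients have been found since [Z2]. Schilhan [Sc] gives a recent account of the search for a general criterion, and a sufficient condition covering the main known classes.

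Behind this search is the question of how much of the behavior of arbitrary proper forcing is excluded by definability. In the remarks following [Z1, Lemma 1.4], Zapletal conjectured that two kinds of definable ideals exist even if there are large cardinals. For the first kind the properness of $P_I$ is not absolute between forcing extensions. For the second, $P_I$ is proper but not $<\omega_1$-proper. We prove the conjecture, with ideals satisfying the strongest of the definability conditions in common use.

**0.1. Theorem.** *There are $\Pi^1_1$ on $\Sigma^1_1$ $\sigma$-ideals $I_1,\dots,I_4$, defined without parameters, for which ZFC proves the following.*

1. *$P_{I_1}$ is proper if CH fails, and it collapses $\aleph_1$ if CH holds.*
2. *$P_{I_2}$ is proper if and only if $\mathfrak b<\mathfrak d$.*
3. *$P_{I_3}$ is proper, and it is not $\omega$-proper below any condition. In particular it is not equivalent to an Axiom A forcing.*
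4. *$P_{I_4}$ is equivalent to an iteration of the form $\sigma$-closed $*$ c.c.c., and $P_{I_4}\times P_{I_4}$ collapses $\aleph_1$.*

Suppose CH fails. Then $V$ and its extension by the $\sigma$-closed collapse of the continuum have the same $L(\mathbb R)$ and the same poset $P_{I_1}$, yet they disagree about its properness. Thus no condition expressible in $L(\mathbb R)$ characterizes the properness of $P_I$ throughout the forcing extensions, whatever large cardinals exist.

The second theorem says that the familiar barrier $2^{\aleph_0}\le\aleph_2$ of proper forcing is already present in one definable quotient. Write $\mathrm{FA}(P)$ for the statement that, given a condition of $P$ and $\aleph_1$ many dense sets, some filter contains the condition and meets all the sets.

**0.2. Theorem.** *There is a $\Pi^1_2$ on $\Sigma^1_1$ $\sigma$-ideal $I$, defined without parameters, for which ZFC proves the following. The poset $P_I$ is equivalent to an iteration of the form $\sigma$-closed $*$ c.c.c., and $\mathrm{FA}(P_I)$ implies OCA and $2^{\aleph_0}=\aleph_2$. The same conclusion follows from $\mathrm{FA}(P)$ for a single Borel poset $P$ which is Suslin proper in the sense of [JuS].*

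Todorcevic and Veličković showed that the full Proper Forcing Axiom implies $2^{\aleph_0}=\aleph_2$, see [V]. Moore [M] derived this equality from the conjunction of the two open coloring axioms. The posets used in those arguments are tailored to nondefinable objects, such as a gap or an arbitrary set of reals. In the other direction, large fragments of PFA for posets of size $\aleph_1$ are consistent with a larger continuum [AM, AG]. By Theorem 0.2 there is no such consistency result for the class of definable proper forcings.

Several ingredients are borrowed. The passage from posets to ideals uses almost disjoint coding [JeS]; the new point is the computation of the complexity of the ideal. The posets behind items (1)–(3) are variations on Todorcevic's finite chains of models [T1]. Without the definability requirement, examples like (1), (3) and (4) go back to Shelah [Sh]. The poset behind Theorem 0.2 is a generic form of the preassignment of colors of Abraham, Rubin and Shelah [ARS], and its chain condition is proved by their duplication argument. The final counting argument follows Moore [M], with a coloring arranged so that only compact instances of the axiom of [ARS] are needed.

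The notation is standard, and $\mathbb R=2^\omega$. A family $I$ of sets is $\Gamma$ on $\Sigma^1_1$ if $\{x:A_x\in I\}$ is in boldface $\Gamma$ for every analytic $A\subset\mathbb R^2$. A graph is a symmetric irreflexive relation. OCA states that every open graph on a separable metric space is countably chromatic or has an uncountable clique; it suffices to consider subspaces of $\mathbb R$. Besides Shoenfield absoluteness and the basic theory of proper forcing, we use three results.

- (Arsenin–Kunugui, [K, 18.18]) A Borel subset of a product of Polish spaces with $K_\sigma$ sections has a Borel projection.
- (First reflection theorem, [K, 35.10]) If a family $\Phi$ is $\Pi^1_1$ on $\Sigma^1_1$, then every analytic set in $\Phi$ has a Borel superset in $\Phi$.
- (Todorcevic [T2]) OCA implies $\mathfrak b=\aleph_2$.

A *Borel poset* is a preorder on $\mathbb R$ with a largest element, whose order and compatibility relations are Borel. Our conditions will be countable objects built from reals. They are identified with the reals enumerating them, and a real which codes no condition stands for the largest one. A *model* is a countable elementary submodel of a large $H_\theta$ containing the objects under discussion.

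## 1. The results

We begin by turning a Borel poset $P$ into a $\sigma$-ideal. Put $X=\mathbb R\times\omega$. Identify $\omega$ with $2^{<\omega}\times\omega$, and for $(x,n)\in X$ let $e(x,n)=\{(x\restriction m,n):m\in\omega\}$. The map $e:X\to\mathcal P(\omega)$ is continuous, and its values are infinite and pairwise almost disjoint.

A *tag* is a triple $\sigma=(u,v,t)$ where $u,v$ are disjoint finite subsets of $X$ and $t\in2^{<\omega}$. Let $(u',v',t')\le(u,v,t)$ if $u'\supset u$, $v'\supset v$, $t'\supset t$, and $t'(m)=0$ whenever $|t|\le m<|t'|$ and $m\in e(w)$ for some $w\in v$.

Let $Q$ consist of the pairs $(p,\sigma)$ such that $p\in P$, $\sigma=(u,v,t)$ is a tag, and $x\perp p$ for all $(x,n)\in u$. The order is coordinatewise. Two conditions of $Q$ are compatible exactly when both their first coordinates and their tags are compatible, so compatibility in $Q$ is Borel. Let $\dot r$ name the union of the strings $t$ in the generic filter. Define $I(P)$ to be the $\sigma$-ideal generated by the analytic sets $A$ such that $Q\Vdash\dot r\notin A$. By Shoenfield absoluteness, every analytic set in $I(P)$ is forced to miss $\dot r$.

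**1.1. Lemma.** *The poset $P_{I(P)}$ is equivalent to $Q$, and $Q$ is equivalent to an iteration of $P$ followed by a c.c.c. forcing. There are Borel sets $B_p$, $p\in P$, such that $Q$ forces that $p$ is in the induced $P$-generic filter if and only if $\dot r\in B_p$.*

*Proof.* The poset $Q$ is dense in $P*\dot C$, where $\dot C$ consists of the ground model tags such that no $(x,n)\in u$ has $x$ in the $P$-generic filter. Two tags with the same string are compatible as soon as $(u\cup u')\cap(v\cup v')=\emptyset$. So $\dot C$ is c.c.c. by the $\Delta$-system lemma.

Let $G\subset Q$ be generic, with the induced filter $G_P$ and real $r$. By density, each $w\in X\cap V$ enters either $u$ or $v$. In the second case $r$ takes the value $1$ only finitely often on $e(w)$. In the first case it does so infinitely often, by almost disjointness and density. If $x\in G_P$, then no pair $(x,n)$ enters $u$. If $x\in V\setminus G_P$, then $x$ is incompatible with a member of $G_P$, and by density some $(x,n)$ enters $u$. Thus the sets
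$$B_x=\{r:\text{for every } n,\ r \text{ takes the value 1 finitely often on } e(x,n)\}$$
are as required.

For $d=(p,(u,v,t))\in Q$ let $B_d$ be the set of those $r\in B_p$ which extend $t$, vanish on $e(w)\setminus|t|$ for all $w\in v$, and take the value $1$ infinitely often on $e(w)$ for all $w\in u$. By the previous paragraph, $d\in G$ if and only if $r\in B_d$. So the homomorphism $B\mapsto\|\dot r\in B\|$ from the Borel sets to the completion of $Q$ has a dense range. Its kernel consists of the Borel sets in $I(P)$. $\square$

The next notion serves to control the complexity of $I(P)$, even when $P$ is not proper.

**1.2. Definition.** A Borel poset $P$ is *tractable* if there is a Borel set $\mathcal C$ of pairs $(q,\vec p)\in P\times P^\omega$ with the following properties.

1. The set $N$ of triples $(q,\vec p,J)$ such that $(q,\vec p)\in\mathcal C$, $J\subset\omega$ and $\{p_i:i\in J\}$ is not predense below $q$ is Borel. Its sections $N_{q,\vec p}\subset\mathcal P(\omega)$ are $K_\sigma$.
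2. In some generic extension, for every model $M$ and every $p\in P\cap M$ there is $(q,\vec p)\in\mathcal C$ such that $q\le p$ is a master condition for $M$ and $\vec p$ enumerates $\mathbb R\cap M$.

Property (1) will always be checked in the following way. To each $(q,\vec p)\in\mathcal C$ we attach, in a Borel manner, a family of extensions of $q$ called *reducts*, parametrized by a $K_\sigma$ subset of $\omega\times\mathcal P(\omega)$. Every extension of $q$ will be compatible with exactly the same $p_i$ as some reduct, and the reducts incompatible with a given $p_i$ will form a relatively closed set. Then the set of pairs $(q',J)$ such that the reduct $q'$ is incompatible with all $p_i$, $i\in J$, is $K_\sigma$. Its projection is $N_{q,\vec p}$, and $N$ is Borel by the Arsenin–Kunugui theorem.

**1.3. Lemma.** *If a Borel poset $P$ is proper, then $I(P)$ is $\Pi^1_2$ on $\Sigma^1_1$. If $P$ is tractable, then $I(P)$ is $\Pi^1_1$ on $\Sigma^1_1$. In both cases the membership of an analytic set in $I(P)$ is expressed by one fixed $\Pi^1_2$ formula in the codes of the set and of $P$.*

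*Proof.* Let $T$ be a tree on $2\times\omega$ and $p[T]\subset\mathbb R$ its projection. A *certificate* for $T$ consists of a condition $d\in Q$ and countable sets $E_n$, $n\in\omega$, of pairs $(d',\tau)$ with $d'\in Q$ and $\tau\in T$ of length $n$, such that:

- (i) the first coordinate of $\tau$ is an initial segment of the string in $d'$;
- (ii) if $(d',\tau'),(d'',\tau'')\in\bigcup_nE_n$ and $d',d''$ are compatible, then $\tau',\tau''$ are comparable;
- (iii) for each $n$, the conditions occurring in $E_n$ form a set predense below $d$.

Items (i) and (ii) are Borel and (iii) is $\Pi^1_1$, so having a certificate is a $\Sigma^1_2$ property. A generic filter containing $d$ selects a pair from each $E_n$, and the selected nodes form a branch of $T$ with first coordinate $\dot r$. Thus $d\Vdash\dot r\in p[T]$, and a tree with a certificate has an $I(P)$-positive projection.

Suppose that $P$ is proper and that $(p,\sigma)\Vdash(\dot r,\dot y)\in[T]$ for some name $\dot y$. Take a model $M$ and a master condition $q\le p$ for $M$. As the second step of the iteration is c.c.c., $d=(q,\sigma)$ is a master condition in $Q$. Let $E_n$ consist of the pairs $(d',\tau)\in M$ such that $d'\le(p,\sigma)$, the string of $d'$ has length at least $n$, and $d'\Vdash(\dot r\restriction n,\dot y\restriction n)=\tau$. This is a certificate. So for proper $P$, $p[T]\in I(P)$ if and only if $T$ has no certificate.

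Now let $P$ be tractable, and let $V'$ be an extension as in 1.2(2). Call a certificate with $d=(q,\sigma)$ *tight* if it comes with a sequence $\vec p$ such that $(q,\vec p)\in\mathcal C$, and every real occurring in $\sigma$ or in a condition from some $E_n$ is one of the $p_i$. By the previous paragraphs, three statements are equivalent in $V'$: $T$ has a certificate; $T$ has a tight certificate; some condition forces $\dot r\in p[T]$. The first two are $\Sigma^1_2$. By Shoenfield absoluteness they are equivalent in $V$ too, and they depend only on the set $p[T]$.

**1.4. Claim.** *For tight certificates, (iii) is a Borel condition.*

*Proof of the claim.* Let $(q,\vec p)\in\mathcal C$ and $a=\{p_i:i\in\omega\}$. Let $d=(q,\sigma)$ with $\sigma=(u,v,t)$, and let $E\subset Q$ be countable, where all reals in $\sigma$ and $E$ belong to $a$. For a tag $\sigma'=(u',v',t')$ put
$$J(\sigma')=\{i:\ p_i\text{ occurs in }u',\text{ or }(p_i,\sigma'')\in E\text{ for some }\sigma''\text{ compatible with }\sigma'\}.$$
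Deleting from $u'$ the points outside $a\times\omega$ does not affect compatibility with the members of $E$. Hence $E$ fails to be predense below $d$ if and only if there is $\sigma'\le\sigma$ such that $u'\subset a\times\omega$ and $J(\sigma')\in N_{q,\vec p}$.

There are countably many choices of $u'$, $t'$ and $k\in\omega$ with $(u',v,t')\le\sigma$. Fix one, and write $v'=v\cup\{w_1,\dots,w_k\}$, where $\vec w$ ranges over the $\sigma$-compact space $(X\setminus u')^k$. Compatibility of $\sigma'$ with a fixed tag is an open condition on $\vec w$, and therefore so is $i\in J(\sigma')$. It follows that $J(\sigma')\in K$ is a closed condition on $\vec w$ whenever $K\subset\mathcal P(\omega)$ is compact and closed under subsets. The set $N_{q,\vec p}$ is $K_\sigma$ and closed under subsets, so it is a countable union of such sets $K$.

Thus the relation $J(\sigma')\in N_{q,\vec p}$ is Borel in all its variables and has $K_\sigma$ sections in $\vec w$. The Arsenin–Kunugui theorem eliminates the quantifier over $\vec w$. This proves the claim.

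By the claim, the family $\Phi$ of analytic sets without a certificate is $\Pi^1_1$ on $\Sigma^1_1$. It contains all analytic sets in $I(P)$, and it remains to show that $\Phi\subset I(P)$. By the first reflection theorem it is enough to treat a Borel set $B\in\Phi$. Suppose that $d\Vdash\dot r\in B$. Then $B_d\setminus B\in I(P)$, so $B_d\setminus B\in\Phi$. In $V'$ the sets $B$ and $B_d\setminus B$ still have no certificates, so there $\dot r$ is forced out of both. This contradicts $d\Vdash\dot r\in B_d$. $\square$

The first three items of Theorem 0.1 come from one construction. Let $R$ be a Borel binary relation on $\mathbb R$, and write $R[b]=\{y:\exists x\in b\ \ x\mathrel Ry\}$. Consider the following version of Freiling's axiom of symmetry [F].

> $\mathrm{Sym}(R)$: for every $F:\mathbb R\to[\mathbb R]^{\le\aleph_0}$ and every $k\in\omega$ there are reals $y_0,\dots,y_k$ such that $y_i\notin R[F(y_j)]$ whenever $i\ne j$.

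A *node* is a nonempty countable set of reals. For nodes let $b\prec b'$ if $b\subsetneq b'$ and some real in $b'$ codes an enumeration of $b$. This relation is transitive. If $M$ is a model, then $b\prec\mathbb R\cap M$ if and only if $b\in M$.

A sequence $b_0,\dots,b_k$ of nodes, possibly with repetitions, is *free* if there are $y_i\in b_i$ such that $y_i\notin R[b_j]$ whenever $i\ne j$. A set of nodes is *$k$-thin* if it contains no free sequence of length $k+1$, and *thin* if it is $k$-thin for some $k$. Subsequences of free sequences are free, so the union of two thin sets is thin.

The poset $P^R$ consists of the pairs $p=(A_p,Z_p)$ where $A_p$ is a finite $\prec$-chain of nodes and $Z_p$ is a countable thin set of nodes disjoint from $A_p$. It is ordered by reverse inclusion in both coordinates. Two conditions are compatible exactly when their coordinatewise union is a condition, so $P^R$ is a Borel poset.

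**1.5. Lemma.** *The poset $P^R$ is proper if and only if $\mathrm{Sym}(R)$ holds. It is tractable if $\mathrm{Sym}(R)$ holds in some generic extension. If $R$ is equality and CH holds, then $P^R$ collapses $\aleph_1$.*

*Proof.* Assume $\mathrm{Sym}(R)$. Let $M$ be a model, $p\in P^R\cap M$ and $a=\mathbb R\cap M$. We show that $(A_p\cup\{a\},Z_p)$ is a master condition. Let $D\in M$ be open dense and let $q\in D$ extend this condition. Put $A=A_q\cap M$. Every node in $A_q\setminus A$ is equal to $a$ or lies above it.

For every real $y$ there is $r\in D$ such that $A\subset A_r$ and $y$ belongs to all nodes in $A_r\setminus A$. Indeed, a counterexample could be found in $M$, and for $y\in M$ the condition $q$ works. Choose in $M$ a function $y\mapsto r_y$ giving such conditions, and put $F(y)=\bigcup A_{r_y}$.

Let $Z_q$ be $k$-thin, and take $y_0,\dots,y_k\in M$ as in $\mathrm{Sym}(R)$. Suppose that each $A_{r_{y_i}}$ contains a node $b_i\in Z_q$. Then $b_i\notin A$, so $y_i\in b_i\subset F(y_i)$. The sequence $b_0,\dots,b_k$ is then free, which is impossible. So one of these conditions, say $r\in D\cap M$, has $A_r\cap Z_q=\emptyset$. The set $A_r\cup A_q$ is a chain, since all nodes of $r$ are $\prec a$. Also $Z_r\subset M$, so $Z_r\cap A_q\subset Z_r\cap A=\emptyset$. Thus $r$ is compatible with $q$.

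Next suppose that $F$ and $k$ witness the failure of $\mathrm{Sym}(R)$. The set $C$ of nodes closed under $F$ is $k$-thin and cofinal in $[\mathbb R]^{\aleph_0}$. Let $H$ be the generic chain of nodes. Every condition can be extended by an arbitrarily large top node from $C$, so $H\cap C$ is infinite. If $Z\subset C$ is a countable ground model set, then any $p$ has the extension $(A_p,Z_p\cup(Z\setminus A_p))$, which forces $H\cap Z$ to be finite. So no infinite subset of $H\cap C$ is covered by a countable set from $V$, and $P^R$ is not proper.

If $R$ is equality and CH holds, apply this argument to a strictly increasing chain $C=\{a_\alpha:\alpha\in\omega_1\}$ of nodes with union $\mathbb R$. This chain is $1$-thin and cofinal. The set $\{\alpha:a_\alpha\in H\}$ is cofinal in $\omega_1^V$ and all its proper initial segments are finite. So $\aleph_1$ is collapsed.

For tractability, let $\mathcal C$ consist of the pairs $(q,\vec p)$ such that $A_q$ has a top node $a$, all other nodes occurring in $q$ are $\prec a$, and so are all nodes occurring in the $p_i$. The first part of the proof gives 1.2(2). The reduct of $q'\le q$ is
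$$(A_{q'}\cap\{b:b\preceq a\},\ Z_{q'}\cap\{b:b\prec a\}).$$
It extends $q$ and is compatible with the same $p_i$ as $q'$. The set $\{b:b\prec a\}$ is countable, and it can be enumerated in a Borel way from $q$. So there are countably many possible first coordinates $A$ of a reduct. For fixed $A$ and $k$, the possible $k$-thin second coordinates $Z$ form a compact set. On this set compatibility with $p_i$ depends only on $Z\cap A_{p_i}$. This gives 1.2(1). $\square$

Three relations will be used: equality, the empty relation, and the relation $\ge^*$ of eventual domination, transferred from $\omega^\omega$ by a Borel bijection. The first item of the next lemma is classical.

**1.6. Lemma.**

1. *$\mathrm{Sym}(=)$ holds if and only if CH fails.*
2. *$\mathrm{Sym}(\ge^*)$ holds if and only if $\mathfrak b<\mathfrak d$.*
3. *$\mathrm{Sym}(\emptyset)$ holds, and $P^\emptyset$ is not $\omega$-proper below any condition.*

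*Proof.* Under CH, wellorder $\mathbb R$ in type $\omega_1$ and let $F(y)$ consist of $y$ and its predecessors. If $\mathfrak b=\mathfrak d$, fix a scale and let $F(y)$ consist of its first member dominating $y$. These functions refute the respective statements with $k=1$.

If CH fails and $F,k$ are given, choose successively sets $Y_0,\dots,Y_k$ of size $\aleph_1$ such that $Y_i$ misses $F(y)$ for all $y\in\bigcup_{j<i}Y_j$. Then choose $y_k,\dots,y_0$ in this order, with $y_i\in Y_i\setminus\bigcup_{j>i}F(y_j)$.

If $\mathfrak b<\mathfrak d$, proceed in the same way with unbounded sets $Y_i$ of size $\mathfrak b$. To obtain $Y_i$, take a function $g$ not dominated by any member of the sets $F(y)$, $y\in\bigcup_{j<i}Y_j$, and form the pointwise maxima of $g$ with the members of an unbounded set of size $\mathfrak b$. As $Y_i$ is unbounded, it has a member not dominated by any element of the countable set $\bigcup_{j>i}F(y_j)$.

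$\mathrm{Sym}(\emptyset)$ is trivial. For $R=\emptyset$ only the empty set is thin, so the conditions are just finite chains. Suppose that $q$ is a master condition for all models in a tower $M_0\in M_1\in\dots$, and put $a_n=\mathbb R\cap M_n$. Choose $n$ such that $A_q\cap M_n=A_q\cap M_{n+1}$, and call this set $A$.

Every node $b'\in A_q\setminus A$ includes $a_{n+1}$. Indeed, for $x\in a_{n+1}$ the condition $q$ is compatible with a condition in $M_{n+1}$ having a node $b\ni x$. Since $b'\notin M_{n+1}$, it must be that $b\prec b'$.

Now take a node $b_0\in M_n$ above all nodes in $A$, and reals $y\in a_{n+1}\setminus a_n$ and $x\in a_n\setminus b_0$. The node $b_0\cup\{y\}$ belongs to $M_{n+1}$, so it can be added to $q$. It is incomparable with every node in $M_n$ which contains $x$. The conditions having a node which contains $x$ form a dense set in $M_n$, so $q$ is not a master condition for $M_n$. This is a contradiction. $\square$

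We turn to products. Partition $\mathbb N=\{1,2,\dots\}$ into the intervals $W_n=[n!,(n+1)!)$, $n\in\mathbb N$, and write $W(L)=\bigcup_{n\in L}W_n$. A set $Y\subset\mathbb N$ is *$k$-small* if $|Y\cap W_n|\le k\cdot n!$ for all $n$, and *small* if it is $k$-small for some $k$. Small sets form an ideal containing the finite sets. Note that $|W_n|=n\cdot n!$.

Let $S$ consist of the pairs $s=(\eta,L)$ where $L\subset\mathbb N$ is infinite and $\eta$ is an injection from a countable set of reals into $\mathbb N\setminus W(L)$. Put $(\eta',L')\le(\eta,L)$ if $\operatorname{dom}\eta\subset\operatorname{dom}\eta'$, $L'\subset^*L$, and with finitely many exceptions $\eta'$ agrees with $\eta$ on $\operatorname{dom}\eta$ and maps the rest of its domain into $W(L)$. Transitivity follows from the injectivity of the functions.

Two conditions $(\eta,L)$ and $(\eta',L')$ are compatible if and only if $L\cap L'$ is infinite and, with finitely many exceptions, the two functions agree on their common domain, $\eta'$ maps the rest of its domain into $W(L)$, and $\eta$ maps the rest of its domain into $W(L')$. For sufficiency, take the union of the functions and move the finitely many exceptional points into $W(L\cap L')$.

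Call $Y\subset\operatorname{dom}\eta$ *$s$-small* if $\eta[Y]$ is small. This property of $Y$ does not change when $s$ is strengthened. The poset $P^\times$ consists of the triples $(s,f,Z)$ such that:

- $s\in S$, and $f$ is a finite partial function from $\mathbb R$ to $\omega$;
- $Z\subset Y\times k$ for some $s$-small $Y$ and some $k\in\omega$;
- $Z\cap f=\emptyset$.

A stronger condition has a stronger $s$ and larger $f$ and $Z$. Two conditions are compatible exactly when their first coordinates are compatible and $f\cup f'$ is a function disjoint from $Z\cup Z'$. So $P^\times$ is a Borel poset.

**1.7. Lemma.** *The poset $P^\times$ is equivalent to an iteration $\sigma$-closed $*$ c.c.c., and it is tractable. The product $P^\times\times P^\times$ collapses $\aleph_1$.*

*Proof.* We need a strong form of the $\sigma$-closure of $S$.

**1.8. Claim.** *Let $(\eta_j,L_j)$, $j\in\omega$, be decreasing in $S$, with domains $a_j$, and let $a=\bigcup_ja_j$. The sequence has a lower bound $s$ with domain $a$. Suppose moreover that $\mathcal F$ is a family of pairwise disjoint subsets of $a$ of the same finite size, and that each $a_j$ misses infinitely many of them. Then $s$ can be chosen so that every $s$-small set misses some member of $\mathcal F$.*

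*Proof of the claim.* Let $L^*$ be an infinite set almost contained in all $L_j$. Call $x\in a_j\setminus\bigcup_{i<j}a_i$ *regular* if $\eta_j(x)\notin W(L^*)$ and $\eta_j(x)\in W(L_i)$ for all $i<j$. Each $a_j$ contains only finitely many irregular points. Provisionally let $\eta(x)=\eta_j(x)$ for regular $x$. This map is injective, since the range of $\eta_i$ misses $W(L_i)$.

We now move certain points into $W(L^*)$, in $\omega$ steps. At step $k$ take three unused elements of $L^*$, the first of which, $n$, is sufficiently large.

- If $\mathcal F$ is given, choose $k\cdot n!+1$ of its members which miss $a_k$ and all points moved so far. Map their union injectively into $W_n$.
- Map the $k$-th irregular point, if it exists and has not been moved, into the interval given by the second element.
- Put the third element into $L$.

Only finitely many points of each $a_j$ are moved, and $W(L^*)\subset^*W(L_j)$. So $(\eta,L)$ is a lower bound. A set with a $k$-small image cannot meet all the members of $\mathcal F$ chosen at step $k$. This proves the claim.

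The poset $P^\times$ is dense in $S*\dot C$, where $\dot C$ consists of the pairs $(f,Z)$ such that $(s,f,Z)\in P^\times$ for some $s$ in the generic filter. Suppose that some condition forces $(f_\alpha,Z_\alpha)$, $\alpha\in\omega_1$, to be an antichain in $\dot C$. We may assume that the domains of the $f_\alpha$ form a $\Delta$-system, that the functions agree on its root, and that the remaining parts $d_\alpha$ of the domains have the same size. This size is not $0$, or else the conditions would be compatible.

Take a model $M$, put $\delta=M\cap\omega_1$ and $a=\mathbb R\cap M$, and take a decreasing $M$-generic sequence in $S\cap M$ below the given condition. It decides $(f_\alpha,Z_\alpha)$ for all $\alpha<\delta$, with values in $M$. The family $\mathcal F=\{d_\alpha:\alpha<\delta\}$ satisfies the assumption of the claim. Let $s$ be the resulting lower bound, and extend it to $s'$ deciding $(f_\delta,Z_\delta)$ with $(s',f_\delta,Z_\delta)\in P^\times$.

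By $M$-genericity, a real in $a$ can belong to $d_\alpha$ only for $\alpha<\delta$. So $d_\delta\cap a=\emptyset$. The projection of $Z_\delta$ meets $a$ in an $s$-small set, so it misses $d_\alpha$ for some $\alpha<\delta$. Since also $Z_\alpha\subset a\times\omega$, the conditions $(f_\alpha,Z_\alpha)$ and $(f_\delta,Z_\delta)$ are compatible. This contradiction shows that $\dot C$ is c.c.c.

For tractability, let $\mathcal C$ consist of the pairs $(q,\vec p)$ such that, with $a=\operatorname{dom}\eta_q$, the functions $f_q$ and $f_{p_i}$ have domains inside $a$, and for each $i$ either $s_q\le s_{p_i}$ or $s_q\perp s_{p_i}$. Replacing the first coordinate of $p\in M$ by a lower bound of an $M$-generic sequence below it gives 1.2(2).

The reduct of $q'\le q$ is $(s_q,\ f_{q'}\restriction a,\ Z_{q'}\cap(a\times\omega))$. It extends $q$ and is compatible with the same $p_i$ as $q'$. There are countably many possible second coordinates. For each of them and each $k$, the possible third coordinates $Z\subset a\times k$ whose projection has a $k$-small $\eta_q$-image form a compact set. On this set compatibility with $p_i$ depends only on $Z\cap f_{p_i}$. This gives 1.2(1).

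Finally, let $G\times G'$ be generic for the product. The two filters give total functions $f,f':\mathbb R\cap V\to\omega$. By density, if $Y\in V$ is $s$-small for some $s$ occurring in $G$, then $f$ is finite-to-one on $Y$; similarly for $G'$. Also by density, there are $(\eta_0,L_0)$ occurring in $G$ and $(\eta_0',L_0')$ occurring in $G'$ with $L_0\cap L_0'=\emptyset$.

Let $Y$ be a countable set of reals in $V$, disjoint from the domains of $\eta_0$ and $\eta_0'$. Take stronger $s=(\eta,L)$ and $s'=(\eta',L')$ occurring in the two filters, with domains including $Y$. For $x\in Y$ let $\eta(x)\in W_{n(x)}$ and $\eta'(x)\in W_{n'(x)}$. For all but finitely many $x$ we have $n(x)\in L_0$ and $n'(x)\in L'_0$, so $n(x)\ne n'(x)$. Fewer than $n!$ points $x$ satisfy $n'(x)<n$. Hence $\{x\in Y:n'(x)<n(x)\}$ is $s$-small, and symmetrically $\{x\in Y:n(x)<n'(x)\}$ is $s'$-small.

Thus $x\mapsto(f(x),f'(x))$ is finite-to-one on every such $Y$. Apply this to the initial segments of a ground model $\omega_1$-sequence of distinct reals outside the two domains. It follows that $\omega_1^V$ is a countable union of sets of order type at most $\omega$. $\square$

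The remaining lemmas lead to Theorem 0.2. Let $K_0,K_1$ be open graphs on $\mathbb R$ whose union is the complete graph, and let $z$ be a real listing basic open rectangles whose unions are $K_0$ and $K_1$. By compactness, the set of all such codes $z$ is Borel. We define a poset which deals with all subsets of $\mathbb R$ simultaneously.

A *stage* is a countable set of reals which contains $z$ and every real arithmetic in finitely many of its members. Let $b_z$ be the least stage. A closed set $F\subset\mathbb R^n$ is *coded in* a stage $b$ if the tree of initial segments of its points belongs to $b$. In that case $F\cap b^n$ is dense in $F$. By compactness, every set which is $\Pi^0_1$ in a member of $b$ is coded in $b$. The sets coded in $b$ are thus closed under finite intersections, products, projections, and sections at points of $b$.

Say that $F\subset\mathbb R^n$ *realizes* a pattern $\varepsilon\in2^n$ if there are $\vec y,\vec y\,'\in F$ with $(y_j,y_j')\in K_{\varepsilon(j)}$ for all $j<n$. For closed $F$ this is witnessed by two nodes of its tree.

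A *block* is a triple $(b,b',i)$, where $b\subsetneq b'$ are stages and $i:b'\setminus b\to2$, with the following property. For every tuple $\vec x$ of distinct elements of $b'\setminus b$, every closed set coded in $b$ and containing $\vec x$ realizes the pattern $\langle i(x_j)\rangle_j$. Being a block is a Borel property.

**1.9. Lemma.** *For any stages $b\subsetneq b'$ there is a block $(b,b',i)$. If $K_1$ is the complete graph and $x\in b'\setminus b$ lies in no closed $K_0$-independent set coded in $b$, then the block can be chosen with $i(x)=0$.*

*Proof.* Call a pattern *good* for a tuple $\vec x$ from $b'\setminus b$ if every closed set coded in $b$ and containing $\vec x$ realizes it. Suppose that no pattern is good for $\vec x$, and intersect counterexamples for all the patterns. This gives a closed set $F\ni\vec x$, coded in $b$, which realizes no pattern. But $F$ contains a tuple $\vec y\in b^n$. Each $y_j$ differs from $x_j$, so $\vec x$ and $\vec y$ witness some pattern, a contradiction. A good pattern restricts to a good pattern for each subtuple. The function $i$ now exists by the compactness of $2^{b'\setminus b}$.

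For the second statement let $i(x)=0$ and let $i=1$ elsewhere. Let $F\ni\vec x$ be coded in $b$. If $x$ does not occur in $\vec x$, then $\vec x$ and any $\vec y\in F\cap b^n$ witness the pattern. Otherwise say $x=x_0$, and let $E$ be the projection of $F$ to this coordinate. The points of $E$ with no $K_0$-neighbor in $E$ form a closed independent set coded in $b$, so $x$ is not among them. Hence $\{\vec y\in F:(x,y_0)\in K_0\}$ is nonempty and relatively open, and it contains some $\vec y\in b^n$. The tuples $\vec x$ and $\vec y$ witness the pattern. $\square$

Let $S_z$ consist of the countable sets $s$ of blocks with two properties:

- for any two distinct blocks in $s$, the upper stage of one is included in the lower stage of the other;
- the differences $b'\setminus b$ of the blocks in $s$ cover $|s|\setminus b_z$, where $|s|$ is the union of $b_z$ and all stages occurring in $s$.

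The order is reverse inclusion, and $S_z$ is $\sigma$-closed. The set $|s|$ is a stage, and the functions in the blocks combine into a function $i_s:|s|\setminus b_z\to2$. Any block with lower stage $|s|$ can be added to $s$.

Let $P_z$ consist of the pairs $(s,f)$, where $s\in S_z$ and $f$ is a finite partial function from $|s|\setminus b_z$ to $\omega$, such that
$$x\ne y,\ \ f(x)=f(y)\quad\Longrightarrow\quad i_s(x)=i_s(y)\ \text{ and }\ (x,y)\in K_{i_s(x)}.$$
The order is reverse inclusion in both coordinates. Two conditions are compatible exactly when their union is a condition. Let $P^{\rm oc}$ be the disjoint sum of all the posets $P_z$, with a largest element added. It is a Borel poset.

**1.10. Lemma.** *The poset $P^{\rm oc}$ is equivalent to an iteration $\sigma$-closed $*$ c.c.c., and it is Suslin proper.*

*Proof.* The sum of the $S_z$ is $\sigma$-closed, so fix $z$. In an $S_z$-extension there are no new reals. By Lemma 1.9 the generic blocks partition $\mathbb R\setminus b_z$ and give a function $i$ on this set. The poset $P_z$ is dense in $S_z*\dot C$, where $\dot C$ consists of the finite functions $f$ satisfying the displayed condition for $i$.

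Work in the $S_z$-extension, and let $f_\alpha\in C$ for $\alpha\in\omega_1$. After thinning out we may assume the following.

- The domains form a $\Delta$-system, and the functions agree on its root.
- The rest of the domain of $f_\alpha$ is listed by a tuple $\vec x^\alpha$ of a fixed length $n\geq 1$.
- The values $c_j=f_\alpha(x^\alpha_j)$ and $\varepsilon(j)=i(x_j^\alpha)$ do not depend on $\alpha$.
- There are basic open sets $U_j$ containing all the $x_j^\alpha$, such that $U_j\times U_l\subset K_{\varepsilon(j)}$ whenever $j\ne l$ and $c_j=c_l$.

It is enough to show that the closure of $\{\vec x^\alpha:\alpha\in\omega_1\}$ realizes $\varepsilon$. For then, as the graphs are open, two tuples $\vec x^\beta,\vec x^\gamma$ witness this. Necessarily $\beta\ne\gamma$, and $f_\beta\cup f_\gamma$ is a condition.

The closure is coded in the lower stage $b_0$ of some generic block, and some $\vec x^\alpha$ has no coordinate in $b_0$. So it suffices to prove the following statement. If $\vec x$ is a tuple of distinct reals outside $b_0$, then every closed set $F\ni\vec x$ coded in $b_0$ realizes the pattern of $\vec x$ under $i$.

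We use induction on the number of blocks meeting $\vec x$. The lower stages of all these blocks include $b_0$, so the case of one block holds by definition. In general, permute the coordinates so that $\vec x=\vec x\,'{}^\frown\vec x\,''$, where $\vec x\,''$ is the part lying in the highest block $(b,b',i\restriction(b'\setminus b))$. The tuple $\vec x\,'$ lies in $b$. So the section $F_{\vec x\,'}$ is coded in $b$, and it realizes the pattern of $\vec x\,''$. Choose clopen boxes $U,U'$ meeting this section such that every pair from $U\times U'$ witnesses that pattern. The set
$$F'=\{\vec w:F_{\vec w}\text{ meets both }U\text{ and }U'\}$$
is closed, coded in $b_0$, and contains $\vec x\,'$. By the induction hypothesis, two of its points witness the pattern of $\vec x\,'$. Extend the first through $U$ and the second through $U'$ to points of $F$. These witness the pattern of $\vec x$. Thus $\dot C$ is c.c.c.

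For Suslin properness, let $M$ be a countable transitive model of a large fragment of ZFC and let $(s,f)\in P_z\cap M$, with $z\in M$. Take an $M$-generic filter $g\subset S_z\cap M$ containing $s$. Apply the above inside $M$. For every $D\in M$ dense in $P_z\cap M$ there are $s_0\in g$ and a set $E\subset D$ which in $M$ is countable and predense below $(s_0,\emptyset)$. Predensity of a countable set is $\Pi^1_1$, so it holds in $V$ as well. Therefore $(\bigcup g,f)$ is generic for $M$. $\square$

**1.11. Lemma.** *Assume $\mathrm{FA}(P^{\rm oc})$ or $\mathrm{FA}(P_{I(P^{\rm oc})})$. Then OCA holds, and so does the following statement.*

> $(*)$ *If $K_0,K_1$ are open graphs on $\mathbb R$ whose union is the complete graph, then every set of $\aleph_1$ many reals is a countable union of $K_0$-cliques and $K_1$-cliques.*

*Proof.* Both assumptions imply that for each $z$, any $\aleph_1$ many dense subsets of $P_z$ are met by a set $G$ of pairwise compatible conditions. Under the second assumption, use the sets $B_p$ of Lemma 1.1 and work below the set corresponding to the largest element of $P_z$. For dense $D\subset P_z$, the positive sets included in some $B_p$ with $p\in D$ are dense there. Moreover $B_p\cap B_{p'}$ is in the ideal when $p\perp p'$.

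For such a set $G$, the unions $f$ and $i$ of the corresponding parts of its conditions are functions. The function $i$ is constant on each fiber of $f$, and a fiber on which $i=j$ is a $K_j$-clique. For every $x\notin b_z$, the conditions with $x\in\operatorname{dom}f$ are dense. Since $b_z$ is countable, $(*)$ follows.

For OCA, take an open graph on a set $Y\subset\mathbb R$ which is not countably chromatic. It is the restriction of an open graph $K_0$ on $\mathbb R$. Let $K_1$ be the complete graph. For each $s\in S_z$ there is $x\in Y\setminus|s|$ outside all closed $K_0$-independent sets coded in $|s|$. By Lemma 1.9, $s$ has an extension giving $i(x)=0$. So $P_z$ forces that $\{x\in Y:i(x)=0\}$ is not included in a countable ground model set, and by properness this set is uncountable.

Let $\dot x_\alpha$, $\alpha\in\omega_1$, be names for distinct elements of this set. Let $G$ meet, for each $\alpha$, the dense set of conditions which decide $\dot x_\alpha$ and have its value in the domain of their finite function. The decided values are distinct points of $Y$ with $i=0$. Uncountably many of them lie in one fiber of $f$, and these form a $K_0$-clique. $\square$

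Statement $(*)$ speaks only of colorings defined on the whole Cantor space, while the axiom used in [M] allows colorings defined just on the given set of size $\aleph_1$. We therefore need a coding of reals by colorings which are continuous on a Polish space.

Let $\mathcal Y$ be the set of $u\in3^\omega$ which take the value $2$ infinitely often. For distinct $u,v\in\mathcal Y$ let $\Delta=\Delta(u,v)$ be their first difference, and name the points so that $u(\Delta)>v(\Delta)$. Define
$$p_0=\Delta,\qquad q_k=\min\{n>p_k:v(n)=2\},\qquad p_{k+1}=\min\{n>q_k:u(n)=2\}.$$
Put $\tau_k\{u,v\}=1$ if there are $m,n$ such that $q_k\le m<n<p_{k+1}$, $u(m)=1$ and $v(n)=2$. Otherwise put $\tau_k\{u,v\}=0$. This value depends only on the restrictions of $u$ and $v$ to $[0,p_{k+1}]$, so $\tau_k$ is continuous on $[\mathcal Y]^2$.

**1.12. Lemma.** *There is a set $A\subset\mathcal Y$ of size at most $\mathfrak b$ such that for every $r\in\mathbb R$ the open graph*
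$$K^r=\{(u,v):u\neq v\text{ and }\tau_k\{u,v\}=r(k)\text{ for all }k<\Delta(u,v)\}$$
*is not countably chromatic on $A$.*

*Proof.* Let $\mathcal B$ be an unbounded family of strictly increasing functions, of size $\mathfrak b$. For $x,w\in\mathcal B$ let $u_{x,w}$ take the value $2$ on $\operatorname{rng}(x\circ w)$, the value $1$ on the rest of $\operatorname{rng}x$, and the value $0$ elsewhere. Let $A$ be the set of all these points.

Call $B\subset A$ *large* if for an unbounded set of $x$, the set $\{w:u_{x,w}\in B\}$ is unbounded. The sets which are not large form a $\sigma$-ideal not containing $A$. So it is enough to find a $K^r$-edge in every large set $B$. We may assume that all nonempty relatively open subsets of $B$ are large. Let $F$ be the closure of $B$ in $3^\omega$.

Say that a point has *type 0* if it is eventually $0$. Say that it has *type 1* if it takes the value $2$ finitely often and the value $1$ infinitely often. Points of each type are dense in $F$. To see this, note that every unbounded family of increasing functions contains a sequence whose ranges converge in $\mathcal P(\omega)$ to a finite set; otherwise the ranges would lie in a compact set of infinite sets. Work in a basic open set meeting $B$. Applying the observation to the functions $x$ gives a cluster point of type 0. Applying it to the functions $w$, for a suitable fixed $x$, gives a limit point of type 1.

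We construct $u_k,v_k\in F$ and numbers $p_k$ such that $v_k$ vanishes on $[p_k,\infty)$ and the following holds. If $u,v\in\mathcal Y$ agree with $u_k,v_k$ on $[0,p_k]$, then $u(\Delta)>v(\Delta)$, the numbers $p_0,\dots,p_k$ are those computed from $u$ and $v$, and $\tau_l\{u,v\}=r(l)$ for all $l<k$.

To start, let $v_0\in F$ vanish from some $\ell$ on. Let $u_0\in B$ agree with $v_0$ below $\ell$, and let $p_0$ be their first difference. Given $u_k,v_k,p_k$, make the following choices.

1. Take $u^*\in F$ of type $r(k)$ agreeing with $u_k$ on $[0,p_k]$. Take $\ell>p_k$ such that $u^*\le r(k)$ from $\ell$ on.
2. Take $v^*\in B$ agreeing with $v_k$ below $\ell$. Let $q_k$ be the least number above $p_k$ at which $v^*$ equals $2$. Then $q_k\ge\ell$.
3. If $r(k)=1$, take $m\ge q_k$ with $u^*(m)=1$, and then $n>m$ with $v^*(n)=2$. If $r(k)=0$, let $n=q_k$.
4. Take $v_{k+1}\in F$ of type 0 agreeing with $v^*$ on $[0,n]$. Take $\ell'>n$ such that $v_{k+1}$ vanishes from $\ell'$ on.
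5. Take $u_{k+1}\in B$ agreeing with $u^*$ below $\ell'$. Let $p_{k+1}$ be the least number above $q_k$ at which $u_{k+1}$ equals $2$. Then $p_{k+1}\ge\ell'$.

If $r(k)=1$, the numbers $m$ and $n$ witness that $\tau_k=1$. If $r(k)=0$, then $u_{k+1}$ vanishes on $[q_k,\ell')$ and $v_{k+1}$ vanishes from $\ell'$ on, so $\tau_k=0$. This completes the construction. For $k=p_0$, any $u,v\in B$ agreeing with $u_k,v_k$ on $[0,p_k]$ form a $K^r$-edge. $\square$

**1.13. Lemma.** *OCA and $(*)$ together imply $2^{\aleph_0}=\aleph_2$.*

*Proof.* By OCA, $\mathfrak b=\aleph_2$. Write the set $A$ of Lemma 1.12 as an increasing union of sets $A_\gamma$, $\gamma\in\omega_2$, of size at most $\aleph_1$. By OCA, for each real $r$ there is a $K^r$-clique $H_r\subset A$ of size $\aleph_1$, and it is included in some $A_\gamma$. It is enough to show that a fixed $A_\gamma$ includes $H_r$ for at most $\aleph_1$ many reals $r$.

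As $\mathfrak b>\aleph_1$, the set $A_\gamma$ is covered by countably many compact subsets of $\mathcal Y$. Let $C$ be one of them and let $k\in\omega$. For $j\in2$ let $K_j$ consist of all pairs of distinct points of $3^\omega$, except the pairs from $C$ with $\tau_k=1-j$. These are open graphs whose union is the complete graph, and $3^\omega$ is homeomorphic to $\mathbb R$. Thus $(*)$ gives, for each $k$, a partition of $A_\gamma$ into countably many pieces on each of which $\tau_k$ is constant. Refine it so that points in the same piece agree on $[0,k]$.

For $u\in A_\gamma$ let $\rho_u(k)$ be the constant value of $\tau_k$ on the piece of the $k$-th partition containing $u$, or $0$ if that piece is a singleton. Suppose that $H_r\subset A_\gamma$. There are only countably many pieces altogether. So there is $u\in H_r$ which for each $k$ shares its $k$-th piece with another point $v\in H_r$. Then $\Delta(u,v)>k$, and so $\rho_u(k)=\tau_k\{u,v\}=r(k)$. Hence $r$ is one of the at most $\aleph_1$ many reals $\rho_u$. $\square$

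The theorems can now be assembled. For Theorem 0.1 let
$$I_1=I(P^=),\qquad I_2=I(P^{\ge^*}),\qquad I_3=I(P^\emptyset),\qquad I_4=I(P^\times).$$
The inequality $\mathfrak b<\mathfrak d$, and with it the failure of CH, can always be forced. So all four posets are tractable by Lemmas 1.5, 1.6 and 1.7. By Lemma 1.3 the ideals are $\Pi^1_1$ on $\Sigma^1_1$, and the membership of an analytic set in them is absolute between forcing extensions. By Lemma 1.1, the quotient $P_{I(P)}$ is equivalent to $P$ followed by a c.c.c. forcing. It is therefore proper exactly when $P$ is. It also inherits from $P$ the failure of $\omega$-properness, the collapse of $\aleph_1$ by the poset or by its square, and the form $\sigma$-closed $*$ c.c.c. Items (1)–(3) now follow from Lemmas 1.5 and 1.6, and item (4) follows from Lemma 1.7.

For Theorem 0.2 let $P=P^{\rm oc}$ and $I=I(P)$. Lemmas 1.1, 1.3 and 1.10 give the complexity of $I$ and the stated properties of the two forcings. Lemmas 1.11 and 1.13 give the consequences of the forcing axioms.

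We close with a remark and two questions. If CH fails, then $P_{I_1}$ forces CH. Indeed, the generic chain of nodes has countable initial segments and covers the old reals, and by properness each new real is read from one of $(2^{\aleph_0})^V$ many countable names. So $P_{I_1}$ is proper, while its two-step iteration, with the definition reinterpreted at the second step, collapses $\aleph_1$. The assumption of properness in all forcing extensions, made in [Z1, Lemma 1.4], is thus strictly stronger than properness.

Nothing above shows that our ideals have simple generating families. Can the properness of $P_I$ depend on CH when $I$ is $\sigma$-generated by a Borel family of $G_\delta$ sets? And does the forcing axiom for the proper quotients of $\Pi^1_1$ on $\Sigma^1_1$ ideals bound the continuum?
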